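\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Disjoint cross-intersecting families in the linear range}
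\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the largest $b$ for which there are two disjoint cross-intersecting families, each consisting of $b$ subsets of $[n]$ of size $k$. Frankl and Kupavskii showed that $f(n,k)=\lfloor\frac12\binom{n-1}{k-1}\rfloor$ once $n$ exceeds roughly $k^2\log_2e$, and Huang asked for the exact value for smaller $n$. We determine $f(n,k)$ for all $n\ge(3+\sqrt5)k$: it is attained by two consecutive intervals of the lexicographic order. The restriction on $n$ is best possible up to a factor smaller than $3/2$, because the formula fails for $2k<n\le 3.5k$ and large $k$. As a consequence we decide, for every $k\ge4$ and $n>2k$, whether $f(n,k)=\lfloor\frac12\binom{n-1}{k-1}\rfloor$. For $n\ge20k$ we find all possible pairs of sizes of disjoint cross-intersecting families, which solves the vertex-isoperimetric problem for Kneser graphs in this range.
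\end{abstract}

\section{Introduction}\label{sec:1}

We write $[n]=\{1,\dots,n\}$ and $[i,j]=\{i,\dots,j\}$, and we denote by $\binom{[n]}k$ the collection of $k$-subsets of $[n]$. Throughout the paper $k\ge3$, $n>2k$ and
\[
N=\binom{n-1}{k-1}.
\]
A family of sets is \emph{intersecting} if no two of its members are disjoint.

\medskip\noindent
{\bf Erd\H os--Ko--Rado Theorem (\cite{EKR}).} \emph{An intersecting family $\cF\subset\binom{[n]}k$ has at most $N$ members.}

\begin{definition}
Families $\cA$ and $\cB$ are \emph{cross-intersecting} if every member of $\cA$ meets every member of $\cB$. Let $f(n,k)$ be the largest value of $\min\{|\cA|,|\cB|\}$ over cross-intersecting $\cA,\cB\subset\binom{[n]}k$ with $\cA\cap\cB=\emptyset$.
\end{definition}

Dividing the $N$ sets through a fixed point into two halves gives $f(n,k)\ge\lfloor N/2\rfloor$. Kupavskii suggested that one cannot do better.

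\begin{conjecture}[Kupavskii, see \cite{H,FK20}]\label{conj}
For $n>2k$,
\begin{equation}\label{eq:conj}
f(n,k)=\lfloor N/2\rfloor .
\end{equation}
\end{conjecture}

Huang \cite{H} proved \eqref{eq:conj} for $n\ge2k^2$. He and, independently, Frankl and Kupavskii found counterexamples for smaller $n$. The latter authors then located the transition up to $O(k)$.

\medskip\noindent
{\bf Frankl--Kupavskii Theorem (\cite{FK20}).} \emph{Let $c=\log_2e$. Then \eqref{eq:conj} holds for $n\ge ck^2+(2-c)k$ and fails for $n\le ck^2-2ck+1$.}

\medskip
In the ``grey zone'' around the transition they bounded $f(n,k)$ up to an additive error $O(n)$. Below that zone the best upper bound we know of is Huang's spectral estimate
\begin{equation}\label{eq:huang}
f(n,k)\le\frac N2\cdot\frac{n-2}{n-k-1},
\end{equation}
and Huang \cite{H} asked for the exact value of $f(n,k)$.

We answer this question for $n\ge5.24k$. A set $F$ precedes $G$ in the \emph{lexicographic order} if the least element of their symmetric difference lies in $F$. Let $\cL(n,k,m)$ consist of the first $m$ members of $\binom{[n]}k$ in this order, and put
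\[
h(n,k)=\max\{b:\ \cL(n,k,b)\text{ and }\cL(n,k,2b)\text{ are cross-intersecting}\}.
\]
The families $\cL(n,k,b)$ and $\cL(n,k,2b)\setminus\cL(n,k,b)$ show that $f(n,k)\ge h(n,k)$. This refines the constructions of \cite{H} and \cite{FK20}.

The number $h(n,k)$ is easy to compute. Write $m\ge1$ in its cascade form $m=\sum_{i=s}^{r}\binom{a_i}i$, where $r=n-k-1$ and $a_r>\dots>a_s\ge s\ge1$. Put $d_1(m)=\sum_{i=s}^r\binom{a_i}{i-n+2k}$, and put $d_1(m)=0$ for $m\le0$. Binomial coefficients with a negative lower index are zero. We shall see in Section~\ref{sec:2} that
\begin{equation}\label{eq:h}
h(n,k)=\max\{b:\ b+d_1(2b-N)\le N\}.
\end{equation}

\begin{theorem}\label{th:main}
If $n\ge(3+\sqrt5)k$, then
\begin{equation}\label{eq:main}
f(n,k)=h(n,k).
\end{equation}
\end{theorem}

One might hope that \eqref{eq:main} holds for all $n>2k$. This is false, and the constant $3+\sqrt5=5.236\ldots$ cannot be lowered to $3.5$.

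\begin{proposition}\label{prop:fail}
If $k$ is sufficiently large and $2k<n\le 7k/2$, then $f(n,k)>h(n,k)$.
\end{proposition}

Theorem~\ref{th:main} removes the grey zone. The validity of Conjecture~\ref{conj} there turns out to depend on the parity of $N$.

\begin{corollary}\label{cor:grey}
Let $k\ge4$ and $n>2k$. Then \eqref{eq:conj} holds if and only if
\begin{itemize}
\item[{\rm(i)}] $N$ is odd and $\binom{n-k-1}{k-1}\ge N/2$, or
\item[{\rm(ii)}] $N$ is even and $\binom{n-k-1}{k-1}+\binom{n-k-2}{k-2}\ge N/2$.
\end{itemize}
\end{corollary}

It also shows that the relative excess over $N/2$ is far smaller than the order $k/n$ allowed by \eqref{eq:huang}.

\begin{corollary}\label{cor:asym}
If $n/k\to\infty$ and $n/k^2\to0$, then
$f(n,k)=\frac N2\bigl(1+(k/n)^{(\ln2+o(1))n/k}\bigr)$.
\end{corollary}

With a larger constant we can treat families of arbitrary sizes.

\begin{theorem}\label{th:all}
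Let $n\ge20k$, $a\ge b\ge1$ and $a+b\le\binom nk$. Disjoint cross-intersecting families $\cA,\cB\subset\binom{[n]}k$ with $|\cA|=a$ and $|\cB|=b$ exist if and only if $\cL(n,k,b)$ and $\cL(n,k,a+b)$ are cross-intersecting.
\end{theorem}

In the Kneser graph, where two $k$-sets are adjacent if they are disjoint, $\cA$ and $\cB$ are disjoint vertex sets with no edge between them. Thus Theorem~\ref{th:all} determines the smallest external vertex boundary of a set of any given size. Such separations were used by Harvey and Wood \cite{HW} in their study of the treewidth of Kneser graphs.

As in \cite{FK20}, we start from the diversity theorem of \cite{FK21}, which shows that most members of $\cA\cup\cB$ pass through one point. The main new step is Lemma~\ref{lem:common}, a lower bound on the \emph{intersection} of two shadows. It implies that it never pays for both families to contain sets avoiding this point.

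\section{Tools}\label{sec:2}

For a family $\cF$ put $\cF(i)=\{F\setminus\{i\}:i\in F\in\cF\}$ and $\cF(\bar i)=\{F\in\cF:i\notin F\}$. The \emph{degree} of $i$ is $|\cF(i)|$. The \emph{$\ell$-shadow} of $\cF$ consists of the $\ell$-sets contained in some member of $\cF$. Let $\partial_{r,\ell}(m)$ be the least size of the $\ell$-shadow of $m$ distinct $r$-sets, with $\partial_{r,\ell}(m)=0$ for $m\le0$. This function is non-decreasing in $m$. Recall that $F$ precedes $G$ in the \emph{colex order} if the largest element of their symmetric difference lies in $G$.

\medskip\noindent
{\bf Kruskal--Katona Theorem (\cite{Kr,Ka}).} \emph{For $0\le\ell\le r$, the $\ell$-shadow of the first $m$ $r$-sets in the colex order consists of the first $\partial_{r,\ell}(m)$ $\ell$-sets in that order.}

\medskip
For $\cF\subset\binom{[g]}a$ and $a+\ell\le g$, let $D_\ell(\cF)$ be the family of $\ell$-subsets of $[g]$ that are disjoint from some member of $\cF$. It is the $\ell$-shadow of the family of complements. Hence $|D_\ell(\cF)|\ge\partial_{g-a,\ell}(|\cF|)$, and $D_\ell(\cL(g,a,m))$ consists of the last $\partial_{g-a,\ell}(m)$ sets in the lexicographic order. We abbreviate
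\[
d_j(m)=\partial_{n-k-j,\,k-j}(m)\qquad(0\le j\le k).
\]
For $j=1$ this agrees with the cascade formula in the introduction. For $j\in\{0,1\}$ and $t\ge0$ the Kruskal--Katona Theorem gives
\begin{equation}\label{eq:val}
d_j(m)\ge\binom{n-j-t}{k-j}\quad\text{if }\ m\ge\max\left\{1,\binom{n-j-t}{k-t}\right\},
\end{equation}
with equality when $t\le k$ and $m=\binom{n-j-t}{k-t}$.

For $1\le b\le s\le\binom nk$, the families $\cL(n,k,b)$ and $\cL(n,k,s)$ are cross-intersecting if and only if one (and then both) of the following inequalities holds:
\begin{equation}\label{eq:equiv}
s+d_0(b)\le\binom nk,\qquad\qquad b+d_1(s-N)\le N.
\end{equation}
For the first inequality this follows from the description of $D_k(\cL(n,k,b))$. For the second, note that both the inequality and the cross-intersecting property force $b\le N$. Then all members of $\cL(n,k,b)$ contain $1$. What is required is that the first $b$ sets in $\binom{[2,n]}{k-1}$ meet the first $s-N$ sets in $\binom{[2,n]}k$, and this is the second inequality. In particular \eqref{eq:h} holds.

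\begin{lemma}\label{lem:d}
Let $n\ge3k$, $0\le j<k$ and $m,y\ge0$. In {\rm(ii)} and {\rm(iii)} suppose that $m\le\binom{n-j}k$.
\begin{itemize}
\item[{\rm(i)}] $d_j(m+y)\le d_j(m)+d_j(y)$.
\item[{\rm(ii)}] If $(k+1)y\le(n-k-j)m$, then $d_j(m+y)\le d_j(m)+d_{j+1}(y)$.
\item[{\rm(iii)}] $d_{j+1}(m)\le\frac k{n-2k}\,d_j(m)$.
\item[{\rm(iv)}] If $1\le s\le k$ and $y\le\binom{n-1-s}{k-s}$, then $y\le\bigl(\frac k{n-k}\bigr)^{s-1}d_1(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), place two optimal families on disjoint ground sets.

Put $r=n-k-j$ and $\ell=k-j$, and let $\cF$ consist of the first $m$ $r$-sets in the colex order. They lie in $[r+k]$, so by double counting the $(r-1)$-shadow $\cF'$ of $\cF$ has at least $mr/(k+1)\ge m$ members. For (ii), add one new point to each of the first $y$ members of $\cF'$ and adjoin the resulting sets to $\cF$. The $\ell$-shadow grows by $d_{j+1}(y)$.

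For (iii), the $(\ell-1)$-shadow of $\cF$ equals that of $\cF'$, so it has at least $d_{j+1}(m)$ members. Each of them lies in at least $r-\ell+1>n-2k$ members of the $\ell$-shadow, while an $\ell$-set contains only $\ell\le k$ of them.

In (iv) the optimal family of $(n-k-1)$-sets lies in $[n-1-s]$. The density of a shadow is at least the density of the family, so
\[
y\le d_1(y)\binom{n-1-s}{k-s}\Big/\binom{n-1-s}{k-1}=d_1(y)\prod_{i=1}^{s-1}\frac{k-i}{n-k-i}.\qedhere
\]
\end{proof}

The \emph{shift} $S_{ij}$ replaces each member $F$ of a family with $F\cap\{i,j\}=\{j\}$ by $(F\setminus\{j\})\cup\{i\}$, unless that set is already in the family. We use the following standard facts (see \cite{F87}). Shifts preserve size, and the $\ell$-shadow of $S_{ij}\cF$ is contained in the image under $S_{ij}$ of the $\ell$-shadow of $\cF$. Passing to complements,
\begin{equation}\label{eq:shift}
D_\ell(S_{ij}\cF)\subset S_{ji}D_\ell(\cF).
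\end{equation}
Repeating shifts with $i<j$ leads to a \emph{left-shifted} family, that is, one closed under replacing an element by a smaller one. \emph{Right-shifted} families are defined symmetrically.

Finally, put
\[
M=N-\binom{n-4}{k-1}+\binom{n-4}{k-3}=3\binom{n-2}{k-2}-2\binom{n-3}{k-3}.
\]
The next statement is the case $a=b=k$, $u=v=3$ of \cite[Theorem~3]{FK21}.

\medskip\noindent
{\bf Diversity Theorem (Frankl and Kupavskii \cite{FK21}).} \emph{Let $\cA,\cB\subset\binom{[n]}k$ be cross-intersecting with $|\cA|,|\cB|>M$. Then there is an $i\in[n]$ such that both $|\cA(\bar i)|$ and $|\cB(\bar i)|$ are smaller than $\binom{n-4}{k-3}$.}

\section{The proof of Theorem \ref{th:main}}\label{sec:3}

For a family $\cX$ of $k$-subsets of an $(n-1)$-element ground set we write $D(\cX)=D_{k-1}(\cX)$. Thus $|D(\cX)|\ge d_1(|\cX|)$.

Our first lemma serves as a uniform substitute for the Harris--Kleitman correlation inequality. Compressing two families in opposite directions is familiar from Frankl and F\"uredi's proof of Harper's theorem \cite{FF}, and the induction for \eqref{eq:Xw} follows Frankl \cite{F84}.

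\begin{lemma}\label{lem:common}
Let $n\ge3k$, $1\le t\le k$ and $\cX,\cY\subset\binom{[n-1]}k$. If $|\cX|\ge\binom{n-1-t}{k-t}$, then
\[
|D(\cX)\cap D(\cY)|\ge\theta_t\,d_1(|\cY|),\qquad\text{where}\quad\theta_t=\prod_{j=0}^{t-1}\left(1-\frac{k-1}{n-k-1-j}\right).
\]
\end{lemma}

\begin{proof}
Any two families satisfy $|S_{ji}\cP\cap S_{ij}\cQ|\le|\cP\cap\cQ|$. Indeed, sets fixed by the transposition of $i$ and $j$ are not affected. Consider two sets exchanged by it, and suppose that $u$ of them lie in $\cP$ and $v$ in $\cQ$. After the shifts exactly $\max\{0,u+v-2\}$ of them lie in both families, which is the least possible number.

By \eqref{eq:shift}, replacing $(\cX,\cY)$ by $(S_{ij}\cX,S_{ji}\cY)$ therefore does not increase $|D(\cX)\cap D(\cY)|$. If $i<j$ and the pair changes, then $\sum_{X\in\cX}\sum_{e\in X}e-\sum_{Y\in\cY}\sum_{e\in Y}e$ decreases. So we may assume that $\cX$ is left-shifted and $\cY$ is right-shifted.

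Put $\cX_w=\cX\cap\binom{[w]}k$. We show by downward induction that
\begin{equation}\label{eq:Xw}
|\cX_w|\ge\binom{w-t}{k-t}\qquad(k\le w\le n-1).
\end{equation}
Suppose that this holds for some $w>k$. If $|\cX_w(w)|\le\binom{w-1-t}{k-1-t}$, then it holds for $w-1$ by Pascal's rule. Otherwise the complements in $[w-1]$ of the members of $\cX_w(w)$ are more than $\binom{w-1-t}{w-k}$ sets of size $w-k$. Their $(w-k-1)$-shadow has at least $\binom{w-1-t}{w-k-1}=\binom{w-1-t}{k-t}$ members. As $\cX$ is left-shifted, the complements of these members lie in $\cX_{w-1}$. This proves \eqref{eq:Xw}.

For $Z\in\binom{[n-1]}{k-1}$ let $Y(Z)$ consist of the $k$ largest elements of $[n-1]\setminus Z$. As $\cY$ is right-shifted, $Z\in D(\cY)$ if and only if $Y(Z)\in\cY$. Partition $D(\cY)$ into classes according to $Y(Z)$. Since $|D(\cY)|\ge d_1(|\cY|)$, it suffices to show that $D(\cX)$ contains a proportion at least $\theta_t$ of each class.

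Consider a non-empty class with $Y(Z)=Y$. Put $w=\min Y-1$ and $i=n-1-k-w$. The class consists of the unions of the $i$-set $[w+1,n-1]\setminus Y$ with an arbitrary $\ell$-subset of $[w]$, where $\ell=k-1-i\ge0$. Note that $w-\ell=n-2k\ge k$ and $w\le n-k-1$. By \eqref{eq:Xw} and the Kruskal--Katona Theorem, at least $\binom{w-t}\ell$ of these $\ell$-subsets are disjoint from a member of $\cX_w$. The corresponding sets $Z$ lie in $D(\cX)$, and
\[
\binom{w-t}\ell\Big/\binom w\ell=\prod_{j=0}^{t-1}\frac{n-2k-j}{w-j}\ge\prod_{j=0}^{t-1}\frac{n-2k-j}{n-k-1-j}=\theta_t.\qedhere
\]
\end{proof}

The function $d_1$ is constant on long intervals. The second lemma says how far we must lower its argument in order to lower its value by $y$.

\begin{lemma}\label{lem:drop}
Let $1\le s<k$, $1\le x\le\binom{n-1-s}{k-s}$ and $0\le y\le d_1(x)$. Then
\[
d_1\bigl(x-d_s(y)\bigr)\le d_1(x)-y.
\]
\end{lemma}

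\begin{proof}
Put $g=n-1-s$ and $e=\binom g{k-1}-d_1(x)$, and let
\[
\cF=\cL(g,k-s,x),\qquad\cG=\cL(g,k-1,e),\qquad\cG'=\cL(g,k-1,e+y).
\]
Then $D_{k-1}(\cF)=\binom{[g]}{k-1}\setminus\cG$, so $\cF$ has no member in $D_{k-s}(\cG)$. By the subadditivity in Lemma~\ref{lem:d}(i), which needs no restriction on $n$,
\[
|D_{k-s}(\cG')\setminus D_{k-s}(\cG)|=d_s(e+y)-d_s(e)\le d_s(y).
\]
Hence $\cF'=\cF\setminus D_{k-s}(\cG')$ has at least $x-d_s(y)$ members. Since $D_{k-1}(\cF')$ is disjoint from $\cG'$, it has at most $d_1(x)-y$ members.
\end{proof}

\begin{theorem}\label{th:large}
Let $n\ge9k/2$, and let $\cA,\cB\subset\binom{[n]}k$ be disjoint and cross-intersecting with $|\cA|,|\cB|>M$. Then
\[
\min\{|\cA|,|\cB|\}+d_1(|\cA|+|\cB|-N)\le N.
\]
\end{theorem}

\begin{proof}
Put $\cX=\cA(\bar1)$ and $\cY=\cB(\bar1)$, regarded as families on $[2,n]$, and let $x=|\cX|$, $y=|\cY|$. By the Diversity Theorem and symmetry we may assume that $y\le x<\binom{n-4}{k-3}$. Let $K=|D(\cX)\cap D(\cY)|$ and $m=|\cA|+|\cB|-N$.

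The family $\cB(1)$ is disjoint from $D(\cX)$, the family $\cA(1)$ is disjoint from $D(\cY)$, and $\cA(1)\cap\cB(1)=\emptyset$. Consequently
\begin{equation}\label{eq:basic}
|\cB|\le N-d_1(x)+y,\qquad m\le x+y-K.
\end{equation}
It suffices to prove that $d_1(m)\le d_1(x)-y$. This is clear for $y=0$.

Suppose that $y\ge1$. Then $k\ge4$, and there is an $s$ with $3\le s\le k-1$ and
\[
\binom{n-2-s}{k-1-s}\le x<\binom{n-1-s}{k-s}.
\]
We apply Lemma~\ref{lem:common} with $t=s+1$. As $n\ge9k/2$ and $k\ge4$, the factors of $\theta_t$ with $j\le2$ are at least $5/7$, the factor with $j=3$ is at least $7/10$, and the others are at least $3/5$. Since $(5/7)^3\cdot7/10=25/98>1/4$, we get
\begin{equation}\label{eq:K}
K\ge\frac14\left(\frac35\right)^{s-3}d_1(y).
\end{equation}

On the other hand, $y<\binom{n-1-s}{k-s}\le\binom{n-j}k$ for $1\le j<s$. So parts (iii) and (iv) of Lemma~\ref{lem:d} apply, and together with $4/25+4/49<1/4$ they give
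\begin{equation}\label{eq:cost}
d_s(y)+y\le\left(\left(\frac25\right)^{s-1}+\left(\frac27\right)^{s-1}\right)d_1(y)\le\frac14\left(\frac25\right)^{s-3}d_1(y).
\end{equation}
In particular $y\le d_1(y)\le d_1(x)$. From \eqref{eq:basic}--\eqref{eq:cost} we obtain $m\le x-d_s(y)$, and Lemma~\ref{lem:drop} yields $d_1(m)\le d_1(x)-y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first observe that
\begin{equation}\label{eq:suff}
f(n,k)=h(n,k)\quad\text{whenever }n\ge9k/2\text{ and }M\le N/2.
\end{equation}
Take disjoint cross-intersecting families, both of size $b=f(n,k)$. The inequality $b+d_1(2b-N)\le N$ is trivial if $b\le N/2$, and it follows from Theorem~\ref{th:large} otherwise. So $b\le h(n,k)$ by \eqref{eq:h}.

Now let $p=k/n\le(3-\sqrt5)/4$, which is the hypothesis of the theorem. Then
\[
\frac MN=\frac{k-1}{n-1}\left(3-2\,\frac{k-2}{n-2}\right)=p(3-2p)-\frac{1-p}{n-1}\left(3-2p-\frac{4(k-1)}{n-2}\right)\le p(3-2p)\le\frac12,
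\]
and \eqref{eq:suff} applies.
\end{proof}

\section{The grey zone and below}\label{sec:4}

\begin{proof}[Proof of Corollary~\ref{cor:grey}]
Let $\varepsilon=1$ if $N$ is odd and $\varepsilon=2$ if $N$ is even. We have $d_1(1)=\binom{n-k-1}{k-1}$ and $d_1(2)=d_1(1)+\binom{n-k-2}{k-2}$, so the condition in the corollary reads $d_1(\varepsilon)\ge N/2$. Substituting $b=(N+\varepsilon)/2$ in \eqref{eq:h} shows that it is equivalent to $h(n,k)=\lfloor N/2\rfloor$. As $f\ge h\ge\lfloor N/2\rfloor$, the condition is necessary for \eqref{eq:conj}.

Conversely, suppose that it holds. We must show that $f(n,k)=h(n,k)$. We have
\[
\frac12\le\frac{d_1(2)}N\le\binom{n-k}{k-1}\Big/\binom{n-1}{k-1}\le\left(1-\frac{k-1}{n-1}\right)^{k-1}.
\]
Let $k\ge5$. Since $(21/25)^4<1/2$, we get $n>1+\frac{25}4(k-1)$. This means $n\ge27$ for $k=5$ and implies $n>5.25k$ for $k\ge6$, so Theorem~\ref{th:main} applies.

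Let $k=4$. For $n\le16$ we have $\binom{n-4}3/\binom{n-1}3\le220/455<1/2$, and for $n=17$ we have $d_1(2)/N=275/560<1/2$. Thus $n\ge18$. For $n=18,19,20$ the ratio $M/N$ equals $330/680$, $376/816$, $425/969$, so \eqref{eq:suff} applies. For $n\ge21$ Theorem~\ref{th:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
Fix $\alpha>0$, and put $t=\lceil\alpha n/k\rceil$ and $m_t=\binom{n-1-t}{k-t}$. Then $t\to\infty$ and $t=o(k)$. Hence $m_t\ge2$, and by \eqref{eq:val}
\[
m_t=N\,(k/n)^{(1+o(1))t}=o(N),\qquad d_1(m_t)=\binom{n-1-t}{k-1}=(e^{-\alpha}+o(1))N.
\]
If $\alpha>\ln2$, then eventually $b=\lfloor(N+m_t)/2\rfloor$ satisfies the inequality in \eqref{eq:h}, so $2h(n,k)-N\ge m_t-1\ge m_t/2$. If $\alpha<\ln2$, then eventually no $b\ge(N+m_t)/2$ satisfies it, so $2h(n,k)-N<m_t$. Now apply Theorem~\ref{th:main}.
\end{proof}

\section{The proof of Theorem \ref{th:all}}\label{sec:5}

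The families $\cL(n,k,b)$ and $\cL(n,k,a+b)\setminus\cL(n,k,b)$ show that the condition is sufficient. For $b>M$ it is necessary by Theorem~\ref{th:large} and \eqref{eq:equiv}. For smaller $b$ the Diversity Theorem is not available, and we find the required structure directly.

Throughout this section $n\ge20k$, $R=\binom{n-2}{k-2}$ and $b\le M\le3R$. For $\cC\subset\binom{[n]}k$ we write $\Gamma(\cC)=D_k(\cC)$. Let $\cA,\cB$ be disjoint and cross-intersecting, of sizes $a$ and $b$. In view of \eqref{eq:equiv} we assume for a contradiction that
\begin{equation}\label{eq:contra}
a+b+d_0(b)>\binom nk.
\end{equation}
As $\cA$ is disjoint from $\cB\cup\Gamma(\cB)$, this gives
\begin{equation}\label{eq:small}
|\Gamma(\cB)\setminus\cB|<d_0(b),\qquad\text{and so}\qquad|\Gamma(\cB)|<d_0(b)+b.
\end{equation}

We use the following facts without further comment. First, $N\ge20R$, and $\binom{n-i}{k-1}-\binom{n-i-1}{k-1}\le R$ for $i\ge1$. Second, for $j\in\{0,1\}$ and $m\le b$, Lemma~\ref{lem:d}(ii) applies whenever $y\le8m$, and Lemma~\ref{lem:d}(iii) gives $d_{j+1}(m)\le d_j(m)/18$. Third, at least $d_1(|\cC(\bar i)|)$ members of $\Gamma(\cC)$ contain a given element $i$.

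\begin{claim}\label{cl:big}
If $y\ge b/27$, then $d_1(y)\ge4b$.
\end{claim}

\begin{proof}
Put $m=\lceil b/4\rceil$. Then $m\le\binom{n-3}{k-2}$, so $d_1(m)\ge19m$ by Lemma~\ref{lem:d}(iv). This settles the case $y\ge m$. Otherwise $y<m\le7y$, and so $d_1(m)\le d_1(y)+d_2(m)\le d_1(y)+d_1(m)/18$. Thus $d_1(y)\ge\frac{17}{18}\cdot\frac{19}4\,b>4b$.
\end{proof}

Call an element $i$ \emph{good} for $\cC$ if at least $d_0(|\cC|)-\frac19d_1(|\cC(\bar i)|)$ members of $\Gamma(\cC)$ avoid $i$. In that case
\begin{equation}\label{eq:good}
|\Gamma(\cC)|\ge d_0(|\cC|)+\tfrac89\,d_1(|\cC(\bar i)|).
\end{equation}
Our aim is to find a good element for $\cB$.

\begin{claim}\label{cl:pair}
Let $|\cC|\le b$, and suppose that at least $|\cC|/9$ members of $\cC$ contain both of two distinct elements $i,j$. Then $i$ or $j$ is good for $\cC$.
\end{claim}

\begin{proof}
Assume that $y=|\cC(\bar i)|\le|\cC(\bar j)|$. Let $z$, $u$, $w$ count the members of $\cC$ whose intersection with $\{i,j\}$ is $\{i,j\}$, $\{i\}$, $\emptyset$, respectively. Then $w\le y\le u+w$ and $|\cC|=z+u+y\le9z$. Hence
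\[
d_0(|\cC|)\le d_0(z)+d_1(u+y).
\]
At least $d_0(z)$ members of $\Gamma(\cC)$ avoid both $i$ and $j$. Let $e$ be the number of those containing $j$ but not $i$. As $2d_2(y)\le d_1(y)/9$, it suffices to show that $d_1(u+y)\le e+2d_2(y)$.

Taking complements in $[n]\setminus\{i,j\}$ gives $e\ge d_1(u)$ and $e\ge\partial_{n-k-2,k-1}(w)$. Adding one new point to each of the first $w$ $(n-k-2)$-sets in the colex order shows that $d_1(w)\le\partial_{n-k-2,k-1}(w)+d_2(w)\le e+d_2(y)$.

If $u\ge y/2$, then $d_1(u+y)\le d_1(u)+d_2(y)\le e+d_2(y)$. Otherwise $w>y/2>u$, and $d_1(u+y)\le d_1(w+y)\le d_1(w)+d_2(y)\le e+2d_2(y)$.
\end{proof}

The next claim uses Frankl's lattice walk method \cite{F87}.

\begin{claim}\label{cl:walk}
Let $n-2\le g\le n$ and $1\le r\le k$. Suppose that $\cF\subset\binom{[g]}r$ is left-shifted and $|\cF(1)|<|\cF|/2$. Then $|D_k(\cF)|>\binom gk-R$.
\end{claim}

\begin{proof}
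Suppose that for each $F\in\cF$ there is a $j\in[g]$ with $|F\cap[j]|\ge j/2$. Take the largest such $j$ and classify $F$ by the pair $(j,F\setminus[j])$. Any member of $\cF$ that agrees with $F$ outside $[j]$ lies in the same class. So the traces of a class on $[j]$ form a left-shifted family of sets of size at least $j/2$. The element $1$ has the largest degree there, and hence lies in at least half of the class. This contradicts the hypothesis.

Therefore some $F=\{f_1<\dots<f_r\}\in\cF$ satisfies $f_\ell\ge2\ell+1$ for all $\ell$. Let $Z\in\binom{[g]}k\setminus D_k(\cF)$, and let $z_1<\dots<z_r$ be the first $r$ elements outside $Z$. They do not form a member of $\cF$, so by shiftedness $z_\ell>2\ell+1$ for some $\ell$. Thus $|Z\cap[2\ell+1]|\ge\ell+2$. The walk that steps up at the elements of $Z$ and down elsewhere therefore reaches height $3$. By the reflection principle the number of such $Z$ is at most
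\[
\binom g{k-3}\le\binom n{k-3}=\frac{n(n-1)(k-2)}{(n-k+1)(n-k+2)(n-k+3)}\,R<R.\qedhere
\]
\end{proof}

We now shift until a degree crosses a threshold. Devices of this kind appear in \cite{KZ,FK21,FW}.

\begin{claim}\label{cl:deg}
Let $T\subset[n]$ have size $\tau\le1$. Let $\cC\subset\binom{[n]}k$ consist of $m$ sets containing $T$, where $b/3\le m\le b$. Suppose that
\begin{equation}\label{eq:hyp}
|\Gamma(\cC)|<d_0(m)+b\qquad\text{and}\qquad|\Gamma(\cC)|\le\binom{n-\tau}k-4R.
\end{equation}
Then some element outside $T$ has degree at least $m/3$ in $\cC$.
\end{claim}

\begin{proof}
Suppose not, and shift $\cC$ to the left within $[n]\setminus T$. By \eqref{eq:shift} this preserves \eqref{eq:hyp}, and a single shift at most doubles the largest degree outside $T$. If all these degrees stayed below $m/3$ until the end, then Claim~\ref{cl:walk} on $[n]\setminus T$ would contradict the second inequality in \eqref{eq:hyp}. So we can stop when some $i\notin T$ has degree $z\ge m/3$, while all degrees outside $T$ are below $2m/3$. Put $y=m-z$. Then $y>m/3$ and $z/2<y\le2z$.

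Now shift to the left within $[n]\setminus(T\cup\{i\})$, as long as every element of this set has degree less than $z/3$ in $\cC(i)$. This does not change $z$ or $y$.

Suppose that the process is stopped by an element $j$ of degree at least $z/3\ge m/9$ in $\cC(i)$. If this happens at the outset, then $|\cC(\bar j)|>m/3$. If it happens after a shift, then the degree of $j$ in $\cC(i)$ is below $2z/3$, so $|\cC(\bar j)|>z/3$. In both cases each of $i$ and $j$ is avoided by at least $m/9\ge b/27$ members. Claims~\ref{cl:pair} and~\ref{cl:big} together with \eqref{eq:good} contradict the first inequality in \eqref{eq:hyp}.

So the process runs to the end, and Claim~\ref{cl:walk} applies to the traces of $\cC(i)$ on $[n]\setminus(T\cup\{i\})$. Adding the members of $\Gamma(\cC)$ that contain $i$, we get
\begin{equation}\label{eq:low}
|\Gamma(\cC)|>\binom{n-\tau-1}k-R+d_1(y).
\end{equation}
Since $|\Gamma(\cC)|<d_0(m)+b\le d_0(z)+d_1(y)+3R$, it follows that
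\[
d_0(z)>\binom{n-\tau-1}k-4R\ge\binom{n-\tau-2}k.
\]
By the case of equality in \eqref{eq:val}, $z>\binom{n-\tau-2}{k-\tau-2}$, and so $y>z/2\ge\binom{n-\tau-4}{k-\tau-3}$. Using \eqref{eq:val} again,
\[
d_1(y)\ge\binom{n-\tau-4}{k-1}\ge\binom{n-\tau-1}{k-1}-3R.
\]
Now \eqref{eq:low} contradicts the second inequality in \eqref{eq:hyp}.
\end{proof}

\begin{claim}\label{cl:good}
Some element is good for $\cB$.
\end{claim}

\begin{proof}
We have $d_0(b)\le d_0(N)=\binom{n-1}k$, so \eqref{eq:small} gives
\begin{equation}\label{eq:up}
|\Gamma(\cB)|<\binom{n-1}k+3R\le\binom nk-4R.
\end{equation}
By Claim~\ref{cl:deg} with $T=\emptyset$ some element, say $1$, has degree $m\ge b/3$. Let $\cC$ consist of the members of $\cB$ containing $1$, and put $y=b-m$. Then
\[
|\Gamma(\cC)|+d_1(y)\le|\Gamma(\cB)|<d_0(b)+b\le d_0(m)+d_1(y)+b,
\]
so $|\Gamma(\cC)|<d_0(m)+b$. If $d_0(m)\le\binom{n-1}k-7R$, then Claim~\ref{cl:deg} applies to $\cC$ with $T=\{1\}$. It yields a pair contained in at least $b/9$ members of $\cB$, and Claim~\ref{cl:pair} finishes the proof.

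Suppose therefore that $d_0(m)>\binom{n-1}k-7R\ge\binom{n-2}k+12R$. In the colex order, the $R$ subsets of $[n-2]$ of size $n-k$ are followed by the $N-R$ sets with largest element $n-1$. Hence
\[
d_0(R+z)=\binom{n-2}k+d_1(z)\qquad(0\le z\le N-R).
\]
Thus $m=R+z$ with $z\ge1$ and $d_1(z)>12R$. If $y>z$, then $|\Gamma(\cB)|\ge d_0(m)+d_1(y)>\binom{n-1}k+5R$, contrary to \eqref{eq:up}. So $y\le z$, and
\[
d_0(b)-d_0(m)=d_1(z+y)-d_1(z)\le d_2(y)\le d_1(y)/18.
\]
As $\Gamma(\cC)$ has at least $d_0(m)$ members and all of them avoid $1$, the element $1$ is good.
\end{proof}

We can now finish the proof. Relabel the ground set so that $1$ is good for $\cB$, and define $\cX,\cY,x,y$ as in the proof of Theorem~\ref{th:large}. The family $\cB$ has $y$ members avoiding $1$, and $\cB(1)$ is disjoint from $D(\cX)$. Therefore
\begin{equation}\label{eq:end}
|\Gamma(\cB)\setminus\cB|\ge d_0(b)-\tfrac19d_1(y)-y+|D(\cX)\cap D(\cY)|.
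\end{equation}
By \eqref{eq:small} we have $y\ge1$. By \eqref{eq:small} and \eqref{eq:good}, $d_1(y)<\frac98b<4R<\binom{n-6}{k-1}$. So \eqref{eq:val} gives $y<\binom{n-6}{k-5}$. In particular $k\ge5$, and $y\le d_1(y)/19$ by Lemma~\ref{lem:d}(iv).

At least $4\binom{n-5}{k-2}\ge3R$ sets contain $1$ and meet $[2,5]$, so every member of $\cL(n,k,b)$ is of this kind. No set containing $1$ or $[2,5]$ is disjoint from such a member. Hence $\binom nk-d_0(b)\ge N+\binom{n-5}{k-4}$. Since $a+b\le N+x+y$, inequality \eqref{eq:contra} yields
\[
x+y>\binom{n-5}{k-4}\ge2\binom{n-6}{k-5},
\]
and so $x>\binom{n-6}{k-5}$. Lemma~\ref{lem:common} with $t=5$ gives $|D(\cX)\cap D(\cY)|\ge(17/18)^5d_1(y)>d_1(y)/2$. Now \eqref{eq:end} contradicts \eqref{eq:small}, and Theorem~\ref{th:all} is proved.\hfill$\square$

\section{The range $2k<n\le 7k/2$}\label{sec:6}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
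By compactness it suffices to show that $\liminf f/N>\limsup h/N$ along every sequence with $k\to\infty$ and $k/n\to p\in[2/7,1/2]$. Put $q=1-p$.

Let $\cU$ consist of the $k$-sets containing $\{1,2\}$ or $\{3,4\}$, and let $\cV$ consist of the $k$-sets meeting both pairs. These families are cross-intersecting. Sharing out their common members gives $f(n,k)\ge\min\{|\cU|,|\cV|,\lfloor|\cU\cup\cV|/2\rfloor\}$. After division by $N$ the three terms tend to
\[
\alpha_1=2p-p^3,\qquad p(2-p)^2\ge\alpha_1,\qquad\alpha_2=3p-4p^2+\tfrac32p^3.
\]
So $\liminf f/N\ge\min\{\alpha_1,\alpha_2\}$, and this minimum is $\alpha_2$ for $p\ge1/3$.

Let $\cG$ be an initial segment of the lexicographic order, and let $\cG^*$ consist of the $k$-sets meeting all its members. By the definition of $h$ we have $h(n,k)\le\max\{|\cG|,|\cG^*|/2\}$. We describe $\cG$ by a formula in which $x_i$ means that the set contains $i$. For $k\ge8$ the formula for $\cG^*$ is obtained by exchanging $\wedge$ and $\vee$. Let $\beta$ and $\gamma$ be the limits of $|\cG|/N$ and $|\cG^*|/N$. We need $\min\{\alpha_1,\alpha_2\}>\max\{\beta,\gamma/2\}$.

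\smallskip
\emph{Case $2/7\le p\le1/3$.} Take $x_1\wedge(x_2\vee x_3\vee(x_4\wedge(x_5\vee(x_6\wedge x_7\wedge x_8))))$. Then
\[
\beta=2p-p^2+p^2q^2(1+p^2q),\qquad\gamma=1+p^2q(1+q-q^4)<1+\tfrac32p^2q\le\tfrac{10}9.
\]
We have $\alpha_1-\beta=p^3q(1-pq^2)>0$ and
\[
(\alpha_2-\beta)/p=1-3p+\tfrac32p^2-pq^2(1+p^2q)\ge\tfrac16-\tfrac4{27}\cdot\tfrac{29}{27}>0.
\]
The functions $2\alpha_1-1-\frac32p^2q$ and $2\alpha_2$ increase with $p$. At $p=2/7$ they equal $\frac3{343}>0$ and $\frac{388}{343}>\frac{10}9$. So $2\alpha_1>\gamma$ and $2\alpha_2>\gamma$.

\smallskip
\emph{Case $1/3<p\le2/5$.} Take $x_1\wedge(x_2\vee x_3)$. Then $\beta=2p-p^2$ and $\gamma=1+pq$, so
\[
\alpha_2-\beta=p\left(1-3p+\tfrac32p^2\right)>0,\qquad2\alpha_2-\gamma=q^2(3p-1)>0.
\]

\emph{Case $2/5<p<1/2$.} Take $x_1\wedge(x_2\vee(x_3\wedge(x_4\vee x_5)))$. Then $\beta=p+pq(1-q^2)$ and $\gamma=1+pq+p^2q^2$, so
\[
\alpha_2-\beta=p\left(\tfrac12-p\right)(2-p)^2>0,\qquad2\alpha_2-\gamma=q^2(3p-1-p^2)>0.
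\]

\emph{Case $p=1/2$.} Since the Kneser graph is regular, $d_0(b)\ge b$. So \eqref{eq:equiv} gives $h(n,k)\le\frac13\binom nk=(\frac23+o(1))N$, whereas $\alpha_2=\frac{11}{16}$.
\end{proof}

The same construction explains why Corollary~\ref{cor:grey} excludes $k=3$. For $n=9$ and $k=3$ we have $N=28$, and condition (ii) holds. But $\cB=\cU\cup\{\{1,3,5\}\}$ has $15$ members, and $15$ members of $\cV\setminus\cB$ meet $\{1,3,5\}$. So $f(9,3)\ge15$.

We have not determined $f(n,k)$ for $2k<n<(3+\sqrt5)k$, apart from the cases covered by \eqref{eq:suff}. For $n\ge9k/2$, Theorem~\ref{th:large} still gives $h(n,k)\le f(n,k)\le\max\{h(n,k),M\}$. The constant $3+\sqrt5$ comes only from the requirement $M\le N/2$, and it would be interesting to know whether \eqref{eq:main} holds for all $n\ge4k$.

\end{document}
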